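\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\clE}{\mathcal E}
\newcommand{\clH}{\mathcal H}
\newcommand{\clN}{\mathcal N}
\newcommand{\clL}{\mathcal L}
\newcommand{\mbR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\scal}[2]{\langle#1,#2\rangle}
\newcommand{\sflow}{\operatorname{sf}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dom}{\operatorname{dom}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Spectral shift and spectral flow]{Operator derivatives, spectral shift
and spectral flow from Duhamel's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
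\subjclass[2020]{Primary 47A55; Secondary 47A56, 46L51, 58J30}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Azamov, Carey, Dodds and
Sukochev that spectral flow in a semifinite von Neumann algebra agrees with the
spectral shift function when the perturbation is of trace class. No summability
hypothesis is needed. Along the way we obtain short proofs of their other two
principal results: higher order Fr\'echet differentiability of operator functions,
with one derivative fewer assumed, and the semifinite Birman--Solomyak formula.
Krein's theorem is proved rather than quoted.
\end{abstract}

\maketitle

\section{Introduction}

The spectral shift function goes back to I.\,M.\,Lifshits \cite{Li} and
M.\,G.\,Krein \cite{Kr}. By differentiating operator functions along a segment,
M.\,Sh.\,Birman and M.\,Z.\,Solomyak \cite{BS} identified it with the density of an
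averaged spectral measure. N.\,A.\,Azamov, A.\,L.\,Carey, P.\,G.\,Dodds and
F.\,A.\,Sukochev \cite{ACDS} carried these ideas over to von Neumann algebras. They
proved that operator functions have higher order Fr\'echet derivatives
\cite[Theorem 5.7]{ACDS}, that the Birman--Solomyak formula holds for a semifinite
trace \cite[Theorem 6.3, Corollary 6.4]{ACDS} and, as their final result, that the
spectral shift function computes spectral flow \cite[Theorem 7.2]{ACDS}. Their proofs
rest on a calculus of multiple operator integrals, on the semifinite Krein theorem
\cite{ADS}, and on the Carey--Phillips formula \cite{CP2} for spectral flow in terms of
heat kernels and $\eta$-invariants.

The purpose of this note is to prove all three results, in their full generality,
without any of these tools. No result of \cite{ACDS} is used in the proofs.

For differentiability (Section~\ref{S:der}), we observe that if the Fourier transform of
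$f$ has compact support, then the Dyson series exhibits $f(B+V)-f(B)$ as a convergent
power series in $V$, from which all derivatives can be read off. The general case is a
uniform limit. This replaces the induction on perturbation formulas for multiple
operator integrals in \cite{ACDS} and in the later work of E.\,A.\,Nikitopoulos
\cite{Ni}, who treats a larger class of functions. Combining Duhamel's formula with the
Fourier transform is an old device, see \cite{Wi,Le}, and functions with compactly
supported Fourier transform are basic to the approach of V.\,V.\,Peller \cite{Pe}.

In the Birman--Solomyak formula (Section~\ref{S:ssf}), the trace identity is easy, and
we derive it as B.\,Simon does in type I \cite{Si}. The difficulty is the absolute
continuity of the averaged measure. In \cite{BS,ACDS} it is imported from Krein's
theorem. The proof of that theorem in \cite{PSZ}, which also allows unbounded
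perturbations, uses a semifinite Weyl--von Neumann theorem and several successive
approximations. The direct proof of absolute continuity in \cite{MNP}, for type I,
passes through contractions, unitary dilations and the F.~and M.~Riesz theorem. We use
instead the fact that a normal trace is a sum of vector functionals. For each of these,
absolute continuity is the spectral averaging inequality from the theory of random
operators \cite{KS,CH}, whose short proof we include. No approximation of the operators
takes place. Links between this inequality and spectral shift are known; in
\cite[Appendix A]{KV} it is deduced from the operator-valued Birman--Solomyak formula
of \cite{GMN}. Here we argue in the opposite direction.

For spectral flow (Section~\ref{S:sf}), the point is that the spectral projections in
J.\,Phillips' definition \cite{Ph} differ by operators of trace class, even when there
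is no gap in the spectrum. By an argument of J.\,Avron, R.\,Seiler and B.\,Simon
\cite{ASS}, each index in the definition is then a trace, and the sum telescopes. What
remains is the trace formula for a smoothed step function. Thus we need neither the
Carey--Phillips formula nor the integrals of one-forms by which the theorem was extended
in \cite{ACS} to bounded perturbations of operators with compact resolvent. The idea
that spectral shift is the trace of a difference of spectral projections is due to
Lifshits. In type I, at a point of the resolvent sets, the equalities between this trace,
the index, spectral flow and spectral shift can be found in \cite{GLMST}.

\section{Notations and Preliminaries}

Throughout, $\clN$ is a von Neumann algebra on a separable Hilbert space $\clH$, whose
inner product is linear in the first variable. Self-adjoint operators may be unbounded
and are assumed to be affiliated with $\clN$. The spectral measure of $B$ is $E^B$, the
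projection onto a closed subspace $\mathcal K$ is $[\mathcal K]$, and $so^*$ stands for
the strong$^*$ operator topology.

An \emph{invariant operator ideal} is a $*$-ideal $\clE\subset\clN$ with a complete norm
such that $\norm{X}\le\norm{X}_\clE=\norm{X^*}_\clE$ and
$\norm{YXZ}_\clE\le\norm Y\norm X_\clE\norm Z$ for $X\in\clE$ and $Y,Z\in\clN$. It has
\emph{property (F)} if its closed unit ball is $so^*$-closed in $\clN$. Its self-adjoint
part is $\clE_{sa}$.

The Wiener class $W_n(\mbR)$ consists of the functions
\begin{equation}\label{F:W}
  f(\lambda)=\int_\mbR e^{is\lambda}\,dm(s),\qquad
  \int_\mbR(1+\abs s)^n\,d\abs m(s)<\infty .
\end{equation}
Equivalently, $f,f',\dots,f^{(n)}$ are Fourier transforms of finite measures.

Whenever a trace appears, $\clN$ is semifinite and $\tau$ is a faithful normal semifinite
trace on it. We put $\norm X_1=\tau(\abs X)$ and
$\clL^1=\{X\in\clN:\norm X_1<\infty\}$. There is a sequence of vectors $\psi_j\in\clH$
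such that
\begin{equation}\label{F:vec}
  \tau(X)=\sum_j\scal{X\psi_j}{\psi_j},\qquad 0\le X\in\clN .
\end{equation}
Indeed, write $1=\sum_kp_k$ with countably many orthogonal $\tau$-finite projections.
Then $\tau(X)=\sum_k\tau(p_kXp_k)$, and every positive normal functional is a countable
sum of vector functionals. Splitting into real and imaginary, and then positive and
negative parts, we see that \eqref{F:vec} also holds for $X\in\clL^1$, with
$\sum_j\abs{\scal{X\psi_j}{\psi_j}}\le2\norm X_1$.

If $A$ is self-adjoint and $V=V^*\in\clN$, then differentiating the function
$t\mapsto e^{is(1-t)(A+V)}e^{istA}\psi$ for $\psi\in\dom A$ gives \emph{Duhamel's formula}
\begin{equation}\label{F:Duh}
  e^{is(A+V)}-e^{isA}=is\int_0^1e^{is(1-t)(A+V)}\,V\,e^{istA}\,dt .
\end{equation}

We shall use two textbook facts about maps between real Banach spaces.
\begin{enumerate}
\item[(a)] If $L_k$ are bounded $k$-linear maps with $\sum_k\norm{L_k}\rho^k<\infty$ for
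all $\rho>0$, then $V\mapsto\sum_kL_k(V,\dots,V)$ is of class $C^\infty$. Its $k$-th
derivative at $0$ is $\sum_\sigma L_k(V_{\sigma(1)},\dots,V_{\sigma(k)})$, where $\sigma$
runs over the permutations of $1,\dots,k$.
\item[(b)] If a sequence of $C^n$ maps vanishes at $0$, and the derivatives of orders
$1,\dots,n$ converge uniformly, then the sequence converges pointwise to a $C^n$ map
whose derivatives are these limits.
\end{enumerate}

\section{Integration of operator-valued functions}

Let $\nu$ be a finite complex Borel measure, of total variation $\norm\nu$, on a closed
set $S\subset\mbR^d$. For a bounded $so^*$-continuous function $G\colon S\to\clN$, the
operator $Y=\int_SG\,d\nu$ is defined by $Y\psi=\int_SG(x)\psi\,d\nu(x)$. It belongs to
$\clN$, since it commutes with $\clN'$. No other operator-valued integrals will be needed.

\begin{lemma}\label{L:int}
{\rm(i)} If $\clE$ has property {\rm(F)}, $G$ takes values in $\clE$ and
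$\norm{G(x)}_\clE\le c$ on $S$, then $Y\in\clE$ and $\norm Y_\clE\le c\norm\nu$.

{\rm(ii)} If $\norm{G(x)}_1\le c$ on $S$, then $\norm Y_1\le c\norm\nu$ and
$\tau(Y)=\int_S\tau(G)\,d\nu$.
\end{lemma}

\begin{proof}
(i) Choose finitely-valued Borel maps $\pi_k\colon S\to S$ converging pointwise to the
identity. The finite sums $\int_SG\circ\pi_k\,d\nu$ have $\clE$-norm at most
$c\norm\nu$, and they $so^*$-converge to $Y$ by dominated convergence.

(ii) For a contraction $U\in\clN$ we have
$\sum_j\abs{\scal{UG(x)\psi_j}{\psi_j}}\le2c$, so Fubini's theorem gives
$\sum_j\scal{UY\psi_j}{\psi_j}=\int_S\tau(UG)\,d\nu$. Take first $U$ with $UY=\abs Y$,
and then $U=1$.
\end{proof}

\section{Higher order Fr\'echet differentiability}\label{S:der}

Let $\Sigma_k=\{(t_0,\dots,t_k):t_j\ge0,\ \sum t_j=1\}$, with the measure
$dt=dt_1\cdots dt_k$ of mass $1/k!$. For $f\in W_k(\mbR)$ as in \eqref{F:W}, the
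Hermite--Genocchi formula for the $k$-th divided difference reads
\[
  f^{[k]}(\lambda_0,\dots,\lambda_k)
  =\int_{\Sigma_k}f^{(k)}\Big(\sum_j t_j\lambda_j\Big)\,dt
  =\int_\mbR\int_{\Sigma_k}\prod_{j=0}^ke^{ist_j\lambda_j}\,dt\,(is)^k\,dm(s).
\]
Substituting a self-adjoint operator $A$ for the variables, we set
\[
  T^A_{f^{[k]}}(V_1,\dots,V_k)
  =\int_\mbR\int_{\Sigma_k}e^{ist_0A}V_1e^{ist_1A}\cdots V_ke^{ist_kA}\,dt\,(is)^k\,dm(s).
\]
This is the multiple operator integral $T^{A,\dots,A}_{f^{[k]}}$ of \cite{ACDS}; the
substitution $s_j=s(t_j+\dots+t_k)$ gives the form in which it is written there. We need
just one of its properties. If $\clE$ has property (F), then by Lemma~\ref{L:int}(i) it is a
$k$-linear map $\clE^k\to\clE$ with
\begin{equation}\label{F:est}
  \norm{T^A_{f^{[k]}}}\le\frac1{k!}\int_\mbR\abs s^k\,d\abs m(s),
\end{equation}
whatever the operator $A$.

\begin{thm}\label{T:der}
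Let $B$ be self-adjoint, let $\clE$ be an invariant operator ideal with property
{\rm(F)}, and let $f\in W_n(\mbR)$, $n\ge1$. Then $\Phi_f(X)=f(B+X)-f(B)$ is an $n$ times
continuously Fr\'echet differentiable map $\clE_{sa}\to\clE$, and for $1\le k\le n$
\begin{equation}\label{F:der}
  D^k\Phi_f(X)(V_1,\dots,V_k)
  =\sum_\sigma T^{B+X}_{f^{[k]}}(V_{\sigma(1)},\dots,V_{\sigma(k)}).
\end{equation}
\end{thm}

\begin{proof}
Iterating \eqref{F:Duh} gives the Dyson series
\[
  e^{is(A+V)}=e^{isA}+\sum_{k\ge1}(is)^k\int_{\Sigma_k}
     e^{ist_0A}Ve^{ist_1A}\cdots Ve^{ist_kA}\,dt .
\]
It converges in operator norm, uniformly for bounded $s$: the sum of the terms from the
$k$-th on is the $k$-th term with its first $A$ replaced by $A+V$, and so has norm at most
$(\abs s\norm V)^k/k!$.

Suppose first that $m$ is supported in $[-R,R]$. Taking $A=B+X$ and integrating against
$m$, we get
\[
  \Phi_f(X+V)=\Phi_f(X)+\sum_{k\ge1}T^{B+X}_{f^{[k]}}(V,\dots,V),\qquad X,V\in\clE_{sa}.
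\]
By \eqref{F:est}, the $k$-th coefficient has norm at most $\norm mR^k/k!$, so the series
converges in $\clE$. The case $X=0$ shows that $\Phi_f$ takes values in $\clE$. By (a),
$\Phi_f$ is smooth and \eqref{F:der} holds for all $k$.

In general, let $f_R$ correspond to the restriction of $m$ to $[-R,R]$. For $1\le k\le n$,
by \eqref{F:est}, $D^k\Phi_{f_R}(X)$ differs in norm from the right hand side of
\eqref{F:der} by at most $\int_{\abs s>R}\abs s^k\,d\abs m$. This tends to $0$ as
$R\to\infty$ and does not depend on $X$. So (b) applies, and the limit map is $\Phi_f$
because $f_R\to f$ uniformly.
\end{proof}

\begin{rem}
In \cite[Theorem 5.7]{ACDS} it is assumed that $f\in W_{n+1}(\mbR)$. In that case
Theorem~\ref{T:der} and \eqref{F:est} bound $D^{n+1}\Phi_f$ by
$\int\abs s^{n+1}d\abs m$. Hence $D^n\Phi_f$ is Lipschitz, and Taylor's formula of order
$n$ holds with remainder $O(\norm V_\clE^{n+1})$.
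\end{rem}

\section{Spectral shift and spectral averaging}\label{S:ssf}

Let $B$ be self-adjoint, let $V=V^*\in\clN$ and put $B_r=B+rV$. The resolvents of $B_r$ are
norm continuous in $r$, hence so is $g(B_r)$ for $g\in C_0(\mbR)$. By a monotone class
argument, the matrix elements of $g(B_r)$ are Borel functions of $r$ for every bounded Borel
function $g$. If $V\in\clL^1$, then $\tau(Vg(B_r))$ is also Borel, by \eqref{F:vec}.
Moreover $\tau(VE^{B_r}(\cdot))$ is the difference of the positive measures
$\tau(V_\pm^{1/2}E^{B_r}(\cdot)V_\pm^{1/2})$, of masses $\tau(V_\pm)$. Therefore
\[
  \Xi(\Delta)=\Xi_{B+V,B}(\Delta):=\int_0^1\tau\big(VE^{B_r}(\Delta)\big)\,dr
\]
is a real Borel measure with $\Xi(\mbR)=\tau(V)$ and $\norm\Xi\le\norm V_1$.

\begin{lemma}\label{L:trace}
If $V=V^*\in\clL^1$ and $f'\in W_0(\mbR)$, then $f(B+V)-f(B)$, defined at least on
$\dom B$, extends to an operator in $\clL^1$, and
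\[
  \tau\big(f(B+V)-f(B)\big)=\int_\mbR f'\,d\Xi .
\]
\end{lemma}

\begin{proof}
Put $K_s(a,b)=\int_0^1e^{is(1-t)B_b}Ve^{istB_a}\,dt$, so that
$e^{isB_b}-e^{isB_a}=is(b-a)K_s(a,b)$ by \eqref{F:Duh}. By Lemma~\ref{L:int}(ii),
$\norm{K_s(a,b)}_1\le\norm V_1$ and
\[
  \tau(K_s(a,b))=\int_0^1\tau\big(Ve^{istB_a}e^{is(1-t)B_b}\big)\,dt
  \longrightarrow\tau(Ve^{isB_a})\qquad(b\to a),
\]
since $\norm{e^{iuB_b}-e^{iuB_a}}\le\abs u\,\abs{b-a}\norm V$. Thus
$r\mapsto\tau(e^{isB_r}-e^{isB})$ has the continuous derivative $is\,\tau(Ve^{isB_r})$.
Integrating over $[0,1]$ gives
\begin{equation}\label{F:FT}
  \tau(K_s(0,1))=\int_\mbR e^{is\lambda}\,d\Xi(\lambda)
\end{equation}
for $s\ne0$. For $s=0$ both sides equal $\tau(V)$.

If $f'(\lambda)=\int e^{is\lambda}dm(s)$, then
$f(\lambda)=f(0)+\int(is)^{-1}(e^{is\lambda}-1)\,dm(s)$, where the integrand is read as
$\lambda$ at $s=0$ and is bounded by $\abs\lambda$. By the spectral theorem and Fubini's
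theorem,
\begin{equation}\label{F:diff}
  f(B+V)-f(B)=\int_\mbR K_s(0,1)\,dm(s)\quad\text{on }\dom B .
\end{equation}
Now apply Lemma~\ref{L:int}(ii) and \eqref{F:FT}.
\end{proof}

The next lemma is the spectral averaging inequality (cf.\ \cite{KS,CH}). We write
$\abs\Delta$ for Lebesgue measure.

\begin{lemma}\label{L:av}
If $0\le V\in\clN$, $\psi\in\clH$ and $\eta=V^{1/2}\psi$, then for all Borel sets $\Delta$
\[
  \rho(\Delta):=\int_0^1\scal{E^{B_r}(\Delta)\eta}{\eta}\,dr\le\norm\psi^2\abs\Delta .
\]
\end{lemma}

\begin{proof}
Fix $z=\lambda+i\eps$ with $\eps>0$. For $\Im w\le0$, the operator $B+wV-z$ has imaginary
part at most $-\eps$, so it and its adjoint are bounded below by $\eps$. Hence
\[
  H(w)=\scal{(B+wV-z)^{-1}\eta}{\eta}
\]
is bounded and holomorphic on the closed lower half-plane. For $y>0$ and
$u=(B-iyV-z)^{-1}\eta$ we have
\[
  \Im H(-iy)=y\norm{V^{1/2}u}^2+\eps\norm u^2,\qquad
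  \abs{H(-iy)}\le\norm{V^{1/2}u}\,\norm\psi .
\]
Together these give $y\abs{H(-iy)}\le\norm\psi^2$. Since $\Im H\ge0$ on $\mbR$, Poisson's
formula yields
\[
  \frac1\pi\int_0^1\frac{y^2}{r^2+y^2}\,\Im H(r)\,dr\le y\,\Im H(-iy)\le\norm\psi^2 .
\]
Letting $y\to\infty$ and using the spectral theorem, we obtain
\[
  \frac1\pi\int_\mbR\frac{\eps\,d\rho(x)}{(x-\lambda)^2+\eps^2}\le\norm\psi^2 .
\]
As $\eps\to0$, the measures in $\lambda$ with these densities converge weakly to $\rho$,
and the claim follows.
\end{proof}

We can now prove the Birman--Solomyak formula together with Krein's theorem, that is,
Theorems 6.1 and 6.3 and Corollary 6.4 of \cite{ACDS}.

\begin{thm}\label{T:BS}
Let $B$ be self-adjoint and let $V=V^*\in\clL^1$. Then the measure $\Xi$ is absolutely
continuous. Its density $\xi=\xi_{B+V,B}$ is the unique integrable function such that
\begin{equation}\label{F:Krein}
  \tau\big(f(B+V)-f(B)\big)=\int_\mbR f'(\lambda)\xi(\lambda)\,d\lambda
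  \qquad\text{whenever }f'\in W_0(\mbR).
\end{equation}
Moreover, $\int\xi=\tau(V)$, $\norm\xi_1\le\norm V_1$ and
$-\tau(\supp V_-)\le\xi\le\tau(\supp V_+)$ a.e.
\end{thm}

\begin{proof}
Suppose first that $V\ge0$, with support projection $P$. By \eqref{F:vec},
\[
  \Xi(\Delta)=\sum_j\int_0^1\scal{E^{B_r}(\Delta)V^{1/2}P\psi_j}{V^{1/2}P\psi_j}\,dr .
\]
By Lemma~\ref{L:av}, the $j$-th term lies between $0$ and $\norm{P\psi_j}^2\abs\Delta$.
Every term vanishes on null sets, so $\Xi$ is absolutely continuous. Its density lies
between $0$ and $\sum_j\norm{P\psi_j}^2=\tau(P)$.

In general, put $C=B+V_+=(B+V)+V_-$. Lemma~\ref{L:trace} with $f(\lambda)=e^{is\lambda}$
shows that the two sides of
\[
  \Xi_{B+V,B}=\Xi_{C,B}-\Xi_{C,B+V}
\]
have the same Fourier transform for $s\ne0$, so they are equal. The first case applies to
both terms on the right. Formula \eqref{F:Krein} is now Lemma~\ref{L:trace}, and it
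determines the Fourier transform of $\xi$. The values of $\int\xi$ and the bound on
$\norm\xi_1$ were noted when $\Xi$ was defined.
\end{proof}

The function $\xi_{B+V,B}$ is the \emph{spectral shift function} of the pair $(B+V,B)$.

\section{Spectral shift and spectral flow}\label{S:sf}

We begin with the definition of spectral flow \cite{Ph,CP1}. Let $P,Q\in\clN$ be
projections. An operator $T\in P\clN Q$ is called \emph{$(P,Q)$ $\tau$-Fredholm} if
$[Q\clH\cap\ker T]$ and $[P\clH\cap\ker T^*]$ are $\tau$-finite and $T\clH\supset P'\clH$
for some projection $P'\le P$ in $\clN$ with $\tau(P-P')<\infty$. Its index is
\[
  \ind T=\tau[Q\clH\cap\ker T]-\tau[P\clH\cap\ker T^*].
\]
When $P=Q=1$, the operator is simply called $\tau$-Fredholm.

Let $D_0$ be self-adjoint, $V=V^*\in\clN$, $D_r=D_0+rV$ and $\mu\in\mbR$. Suppose that
$F_r=(D_r-\mu)(1+(D_r-\mu)^2)^{-1/2}$, $0\le r\le1$, is a norm continuous path of
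$\tau$-Fredholm operators, and put
\[
  P_r=\chi_{[0,\infty)}(F_r)=E^{D_r}[\mu,\infty).
\]
The spectral flow from $D_0-\mu$ to $D_1-\mu$ is
\begin{equation}\label{F:sfdef}
  \sflow(\mu;D_0,D_1)=\sum_{k=1}^N\ind(P_{r_{k-1}}P_{r_k}),
\end{equation}
where $0=r_0<\dots<r_N=1$ is a sufficiently fine partition, and $P_{r_{k-1}}P_{r_k}$ is
viewed as an element of $P_{r_{k-1}}\clN P_{r_k}$.

The following lemma and its proof are those of \cite{ASS}; for the semifinite setting see
also \cite{CP1}.

\begin{lemma}\label{L:ind}
If $P,Q\in\clN$ are projections with $Q-P\in\clL^1$, then $PQ$ is $(P,Q)$ $\tau$-Fredholm
and $\ind(PQ)=\tau(Q-P)$.
\end{lemma}

\begin{proof}
Put $A=Q-P$ and $C=1-P-Q$. Then $A^2+C^2=1$ and $AC=-CA$. The two subspaces in the
definition of $\ind(PQ)$ are
\[
  Q\clH\cap\ker P=\ker(A-1),\qquad P\clH\cap\ker Q=\ker(A+1),
\]
and they are $\tau$-finite because $A\in\clL^1$. Since $P$ commutes with $A^2$ and
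$PQP=P(1-A^2)$, the range condition holds with $P'=P\chi_{[0,1/2]}(A^2)$.

The self-adjoint partial isometry $U$ in the polar decomposition of $C$ anticommutes with
$A$. Hence $\tau(AU^2)=\tau(UAU)=-\tau(AU^2)$, and so $\tau(AU^2)=0$. As
$1-U^2=[\ker C]=[\ker(1-A^2)]$, we conclude that
\[
  \tau(A)=\tau(A(1-U^2))=\tau[\ker(A-1)]-\tau[\ker(A+1)].\qedhere
\]
\end{proof}

\begin{thm}\label{T:sf}
Let $D_0$ be self-adjoint, let $V=V^*\in\clL^1$, and let $J$ be an open interval with
$\tau(E^{D_0}(J))<\infty$. Then $\sflow(\mu;D_0,D_1)$ is defined for all $\mu\in J$. At
every Lebesgue point $\mu\in J$ of $\xi=\xi_{D_1,D_0}$,
\begin{equation}\label{F:main}
  \sflow(\mu;D_0,D_1)=\xi(\mu)+\tfrac12\,\tau\big([\ker(D_1-\mu)]-[\ker(D_0-\mu)]\big).
\end{equation}
\end{thm}

\begin{proof}
For $g\in C_c^\infty(J)$ we have $g(D_0)\in\clL^1$, and therefore $g(D_r)\in\clL^1$ by
Lemma~\ref{L:trace}. So the measures $\nu_r=\tau\circ E^{D_r}$ are finite on compact
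subsets of $J$. In particular $F_r$ is $\tau$-Fredholm for $\mu\in J$. It is norm
continuous in $r$ by \eqref{F:diff}, since $x(1+x^2)^{-1/2}$ has the derivative
$(1+x^2)^{-3/2}\in W_0(\mbR)$. Thus the spectral flow is defined.

Let $\varphi$ be a smooth even probability density supported in $[-1,1]$. For $\eps>0$ with
$[\mu-\eps,\mu+\eps]\subset J$, split the step function at $\mu$ as
\[
  \chi_{[\mu,\infty)}=f_\eps+h_\eps,\qquad
  f_\eps(\lambda)=\int_{-\infty}^{(\lambda-\mu)/\eps}\varphi(x)\,dx .
\]
Then $f_\eps'\in C_c^\infty(\mbR)\subset W_0(\mbR)$. The function $h_\eps$ is bounded by
$\frac12$, vanishes outside $[\mu-\eps,\mu+\eps]$ and equals $\frac12$ at $\mu$. Hence all
three terms on the right of
\[
  P_r-P_0=\big(f_\eps(D_r)-f_\eps(D_0)\big)+h_\eps(D_r)-h_\eps(D_0)
\]
belong to $\clL^1$. By Lemma~\ref{L:ind}, the sum \eqref{F:sfdef} telescopes for every
partition, and \eqref{F:Krein} gives
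\[
  \sflow(\mu;D_0,D_1)=\tau(P_1-P_0)
  =\int_\mbR f_\eps'\,\xi\,d\lambda+\int h_\eps\,d\nu_1-\int h_\eps\,d\nu_0 .
\]
Let $\eps\to0$. The first integral tends to $\xi(\mu)$ if $\mu$ is a Lebesgue point. By
dominated convergence, $\int h_\eps\,d\nu_r$ tends to
$\frac12\nu_r(\{\mu\})=\frac12\tau[\ker(D_r-\mu)]$.
\end{proof}

The next corollary contains \cite[Theorem 7.2]{ACDS}, where $D_0$ comes from a
$\theta$-summable semifinite spectral triple.

\begin{cor}
Let $V=V^*\in\clL^1$. If $e^{-tD_0^2}\in\clL^1$ for some $t>0$, or if $D_0$ has
$\tau$-compact resolvent, then \eqref{F:main} holds for almost all $\mu\in\mbR$.
\end{cor}

\begin{proof}
In either case $\tau(E^{D_0}(J))<\infty$ for every bounded interval $J$, and almost every
point is a Lebesgue point of $\xi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASS} J.\,Avron, R.\,Seiler, B.\,Simon, \emph{The index of a pair of projections},
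J. Funct. Anal. \textbf{120} (1994), 220--237.

\bibitem{ACDS} N.\,A.\,Azamov, A.\,L.\,Carey, P.\,G.\,Dodds, F.\,A.\,Sukochev,
\emph{Operator integrals, spectral shift and spectral flow}, Canad. J. Math. \textbf{61}
(2009), 241--263. Numbering as in arXiv:math/0703442.

\bibitem{ACS} N.\,A.\,Azamov, A.\,L.\,Carey, F.\,A.\,Sukochev, \emph{The spectral shift
function and spectral flow}, Comm. Math. Phys. \textbf{276} (2007), 51--91.

\bibitem{ADS} N.\,A.\,Azamov, P.\,G.\,Dodds, F.\,A.\,Sukochev, \emph{The Krein spectral
shift function in semifinite von Neumann algebras}, Integral Equations Operator Theory
\textbf{55} (2006), 347--362.

\bibitem{BS} M.\,Sh.\,Birman, M.\,Z.\,Solomyak, \emph{Remarks on the spectral shift
function}, Zap. Nauchn. Sem. LOMI \textbf{27} (1972), 33--46.

\bibitem{CP1} A.\,L.\,Carey, J.\,Phillips, \emph{Unbounded Fredholm modules and spectral
flow}, Canad. J. Math. \textbf{50} (1998), 673--718.

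\bibitem{CP2} A.\,L.\,Carey, J.\,Phillips, \emph{Spectral flow in Fredholm modules, eta
invariants and the JLO cocycle}, K-Theory \textbf{31} (2004), 135--194.

\bibitem{CH} J.-M.\,Combes, P.\,D.\,Hislop, \emph{Localization for some continuous, random
Hamiltonians in $d$-dimensions}, J. Funct. Anal. \textbf{124} (1994), 149--180.

\bibitem{GLMST} F.\,Gesztesy, Yu.\,Latushkin, K.\,A.\,Makarov, F.\,Sukochev, Yu.\,Tomilov,
\emph{The index formula and the spectral shift function for relatively trace class
perturbations}, Adv. Math. \textbf{227} (2011), 319--420.

\bibitem{GMN} F.\,Gesztesy, K.\,A.\,Makarov, S.\,N.\,Naboko, \emph{The spectral shift
operator}, Oper. Theory Adv. Appl. \textbf{108} (1999), 59--90.

\bibitem{KV} V.\,Kostrykin, I.\,Veseli\'c, \emph{On the Lipschitz continuity of the
integrated density of states for sign-indefinite potentials}, Math. Z. \textbf{252} (2006),
367--392.

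\bibitem{KS} S.\,Kotani, B.\,Simon, \emph{Localization in general one-dimensional random
systems. II}, Comm. Math. Phys. \textbf{112} (1987), 103--119.

\bibitem{Kr} M.\,G.\,Krein, \emph{On the trace formula in perturbation theory}, Mat. Sb.
\textbf{33} (1953), 597--626.

\bibitem{Le} E.\,Levy, \emph{Differentiability of scalar functions applied to Hermitian
operators -- a Fourier transform approach}, arXiv:math/0602184.

\bibitem{Li} I.\,M.\,Lifshits, \emph{On a problem of the theory of perturbations connected
with quantum statistics}, Uspekhi Mat. Nauk \textbf{7} (1952), 171--180.

\bibitem{MNP} M.\,M.\,Malamud, H.\,Neidhardt, V.\,V.\,Peller, \emph{Absolute continuity of
spectral shift}, J. Funct. Anal. \textbf{276} (2019), 1575--1621.

\bibitem{Ni} E.\,A.\,Nikitopoulos, \emph{Higher derivatives of operator functions in ideals
of von Neumann algebras}, arXiv:2107.03693.

\bibitem{Pe} V.\,V.\,Peller, \emph{Multiple operator integrals and higher operator
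derivatives}, J. Funct. Anal. \textbf{233} (2006), 515--544.

\bibitem{Ph} J.\,Phillips, \emph{Spectral flow in type I and II factors -- a new approach},
Fields Inst. Commun. \textbf{17} (1997), 137--153.

\bibitem{PSZ} D.\,Potapov, F.\,Sukochev, D.\,Zanin, \emph{Krein's trace theorem revisited},
J. Spectr. Theory \textbf{4} (2014), 415--430.

\bibitem{Si} B.\,Simon, \emph{Spectral averaging and the Krein spectral shift}, Proc. Amer.
Math. Soc. \textbf{126} (1998), 1409--1413.

\bibitem{Wi} H.\,Widom, \emph{When are differentiable functions differentiable?}, Lecture
Notes in Math. \textbf{1043} (1984), 184--188.

\end{thebibliography}
\end{document}
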